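# Combinatorial K-matrices for Kirillov–Reshetikhin crystals of all quasi-split affine types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kusano, Okado and Watanabe showed that the quantum K-matrix has a combinatorial limit for the symmetric tensor representations of affine type A and three families of Satake diagrams. We prove this for all Kirillov–Reshetikhin modules of type A and the same diagrams. Up to signs, we prove it for every quasi-split affine Satake diagram, for all Kirillov–Reshetikhin modules of nonexceptional type and all fundamental modules of any type. The resulting bijections solve the set-theoretical reflection equation.

## 1. Results

### 1.1. Setting

We follow the conventions of [KOW]. Let $U$ be the quantum affine algebra of an arbitrary affine Cartan matrix $(a_{ij})_{i,j\in I}$, with generators $E_i,F_i,K_i^{\pm1}$ and coproduct
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .$$
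Crystal limits are taken at $q=\infty$. Modules are finite-dimensional weight modules, so their weights have level zero. The invariant form is normalized so that $K_i$ acts on weight $\mu$ by $q^{(\alpha_i,\mu)}$.

A quasi-split Satake diagram is a diagram automorphism $\tau$ with $\tau^2=1$. The right coideal subalgebra $U^\imath$ is generated by the $K_iK_{\tau i}^{-1}$ and
$$B_i=F_i+\varsigma_iE_{\tau i}K_i^{-1}+\kappa_iK_i^{-1}.$$
We assume throughout that:

- $\varsigma_i\in q_i^{\mathbb Z}$, $\varsigma_i\varsigma_{\tau i}=q_i^{-a_{i,\tau i}}$, and $\varsigma_i=1$ if $a_{i,\tau i}=0$;
- $\kappa_i=[s_i]_i$ with $s_i\in\mathbb Z$, and $\kappa_i=0$ unless $\tau i=i$ and $a_{ji}$ is even for all $j=\tau j$.

These are the parameters of [KOW, §3.2], with the usual admissibility condition on $\kappa_i$. We also allow $a_{i,\tau i}=-2$.

Let $M(x)$ be the module $M$ with every $E_i$ multiplied by $x$ and every $F_i$ by $x^{-1}$. Let $M^\psi$ be the twist of $M$ by the involution
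$$\psi(E_i)=F_{\tau i},\qquad \psi(F_i)=E_{\tau i},\qquad \psi(K_i)=K_{\tau i}^{-1}.$$
Then $M(x)^\psi=M^\psi(x^{-1})$, and the flip identifies $(M\otimes N)^\psi$ with $N^\psi\otimes M^\psi$. A *K-matrix* of $M$ is a nonzero $U^\imath$-linear map $M(x)\to M(x)^\psi$.

We use the principal gradation, whereas [KOW] use the homogeneous one. Put $h=\operatorname{ht}\delta$. The two gradations differ by $x\mapsto x^h$ and by rescaling weight vectors by powers of $x$, so Theorems A and B hold in either.

Let $W^{r,s}$ be the Kirillov–Reshetikhin (KR) module of [OS]. Put $\Lambda=\mathbb Z((q^{-1}))$. Call a KR module $V$ *crystalline* if it has a basis $(v_b)_{b\in\mathcal B}$ of weight vectors with the following properties.

1. The $\pm v_b$ give a crystal pseudobase whose crystal $\mathcal B$ is simple.
2. The matrices of $E_i,F_i$ have entries in $\Lambda$. Over $\Lambda$, the span of the $v_b$ is generated by an extremal basis vector $u$, which spans its weight space.
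3. $V$ has a polarization whose Gram matrix $G$ lies in $1+q^{-1}\operatorname{Mat}(\mathbb Z[[q^{-1}]])$.

All KR modules of nonexceptional type, and all fundamental modules of any type, are crystalline (§2).

Write $\mathcal B_x=\{x^kb\}$ for the crystal of $V(x)$. The crystal $\mathcal B_x^\psi$ of $V(x)^\psi$ is the same set, with $\tilde E_i$ and $\tilde F_{\tau i}$ interchanged. Combinatorial R-matrices are unique up to a monomial. We normalize $\mathcal R_{\mathcal B'^\psi,\mathcal B^\psi}$ and $\mathcal R_{\mathcal B'^\psi,\mathcal B}$ to be the conjugates of $\mathcal R_{\mathcal B,\mathcal B'}$ and $\mathcal R_{\mathcal B^\psi,\mathcal B'}$ by the flip.

### 1.2. Previous results

Kusano, Okado and Watanabe [KOW] say that a *combinatorial K-matrix* exists if a normalized K-matrix tends to a bijection $\mathcal B_x\to\mathcal B^\psi_x$. They prove existence, with explicit formulas, for $W^{1,s}$ in type $A^{(1)}_{n-1}$ and the diagrams A.1, A.3 and A.4. They suggest that a general existence theorem should hold [KOW, §4.3].

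Limits for symmetric tensors and other coideals were found in [KOY] and [KuO]. Kuniba and Okado [KO] constructed a set-theoretical solution on all rectangular tableaux by folding the combinatorial R-matrix. They relate it to a quantum K-matrix only for one row, and note that their construction degenerates for self-dual crystals. Appel and Vlaar [AV2] constructed rational K-matrices for all simple modules of untwisted type, at generic $q$.

I know of no previous existence theorem for the limit covering general rectangles, or general KR modules outside type A.

### 1.3. New results

**Theorem A.** *Let the affine type and $\tau$ be arbitrary, with parameters as in §1.1. Let $V,V'$ be crystalline KR modules.*

1. *The K-matrix of $V$ can be normalized so that it is regular at $q=\infty$, with limit*
$$\overline{\mathsf K}\,b=\epsilon(b)\,\mathcal K_{\mathcal B}(b),\qquad \epsilon(b)=\pm1,$$
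*where $\mathcal K_{\mathcal B}:\mathcal B_x\to\mathcal B_x^\psi$ is a bijection commuting with $x$.*
2. *On $\mathcal B_x\otimes\mathcal B'_y$, with each $\mathcal K$ acting on the first factor,*
$$\mathcal R_{\mathcal B'^\psi,\mathcal B^\psi}\,\mathcal K_{\mathcal B'}\,\mathcal R_{\mathcal B^\psi,\mathcal B'}\,\mathcal K_{\mathcal B}
=\mathcal K_{\mathcal B}\,\mathcal R_{\mathcal B'^\psi,\mathcal B}\,\mathcal K_{\mathcal B'}\,\mathcal R_{\mathcal B,\mathcal B'}.\tag{1}$$

Thus the limit is a bijection of crystal pseudobases. Pseudobases are also the sense in which [OS] construct KR crystals.

**Theorem B.** *In type $A_{n-1}^{(1)}$ with $n\ge3$, take the diagram A.1, A.3 or A.4 with the parameters of [KOW]. Then $\epsilon$ is constant for every $W^{r,s}$, where $1\le r<n$ and $s\ge1$. So the combinatorial K-matrix exists in the exact sense of [KOW] for all rectangles.*

For general parameters the signs in Theorem A cannot be omitted (Remark 6). I determine them only in the cases of Theorem B, and give a closed formula for $\mathcal K$ only for A.4.

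The proof of Theorem A does not use connectedness of the $\imath$crystal. We show that the K-matrix is unitary up to a scalar (§3) and is singular only at roots of unity times powers of $q$ (§4). Together with reduction modulo the primes of $\Lambda$, this makes its limit a unitary matrix over $\mathbb Z[x^{\pm1}]$, and such a matrix is monomial (§5). The model for this last step is the construction of pseudobases in [KMN].

## 2. Known facts

Let $\mathbb F=\bigcup_m\mathbb C((q^{-1/m}))$ and
$$\Gamma=\{\zeta q^a:\ \zeta\text{ a root of unity},\ a\in\mathbb Q\}.$$
Let $\mathcal C$ be the class of modules over $\mathbb F$ whose composition factors occur in tensor products of the modules $W^{r,1}(\gamma)$, $\gamma\in\Gamma$. It contains the KR modules. Duals and $\psi$-twists of fundamental modules are $\Gamma$-shifts of fundamental modules, so $\mathcal C$ is closed under both operations.

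**(F1) Simplicity.** If $M,N\in\mathcal C$ are simple and $z\in\mathbb F^\times\setminus\Gamma$, then $M\otimes N(z)$ is simple. This follows from the cyclicity theorem [Ka, Thm. 9.2], because the denominators of R-matrices of fundamental modules have all their roots in $\Gamma$; see the tables in [KKOP1, App. A].

**(F2) T-system** ([N], [H1, Thm. 6.1]; for twisted types [H2], [KKOP2]). A suitable tensor product of two $\Gamma$-shifts of $W^{i,k}$ has two composition factors. One is a tensor product of $\Gamma$-shifts of $W^{i,k+1}$ and $W^{i,k-1}$. The other is a tensor product of $\Gamma$-shifts of KR modules. For $k\ge3$, the latter has a factor $W^{j,l}$ with $l\ge1$ for every neighbour $j\ne0$ of $i$.

**(F3) Quasi K-matrix** ([BW], [BK]; in this generality [AV1, Thm. 7.4]). There is $\Upsilon=\sum_\mu\Upsilon_\mu$, with $\Upsilon_\mu\in U_\mu^+$ and $\Upsilon_0=1$, which commutes with the $K_iK_{\tau i}^{-1}$ and satisfies
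$$B_i\Upsilon=\Upsilon\bar B_i,\qquad \bar B_i=F_i+\varsigma_i^{-1}E_{\tau i}K_i+\kappa_iK_i .$$

**(F4) KR crystals.** A polarization is a positive symmetric form with $(Xv,w)=(v,\wp(X)w)$. Here $\wp$ is the anti-involution that fixes $K_i$ and satisfies
$$\wp(E_i)=q_i^{-1}F_iK_i,\qquad \wp(F_i)=q_i^{-1}E_iK_i^{-1}.$$
Let $V$ be a nonexceptional KR module or any fundamental module. By [KMN] and [OS, §§2–4], $V$ has a polarization and a form over a ring $K_{\mathbb Z}\subset\Lambda$, on which the polarization is $K_{\mathbb Z}$-valued. The vectors of norm one at $q=\infty$ give a pseudobase. Its crystal is simple, hence connected [O], [Ka].

Choose the $v_b$ by applying Kashiwara operators to $u$. Nonzero quantum integers are units of $K_{\mathbb Z}$, so the $v_b$ lie in $U_{K_{\mathbb Z}}u$. Their Gram matrix is congruent to $1$, hence unimodular, so they are a basis of the form. Thus $V$ is crystalline.

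Tensor products of simple crystals are connected [AK]. Hence the normalized R-matrices between crystalline modules and their $\psi$-twists tend to the combinatorial R-matrices, up to signs. In type A the KR modules have genuine crystal bases, and these signs are absent.

## 3. Existence, uniqueness and unitarity

There is a $q^{\mathbb Z}$-valued function $\xi$ on classical weights of level zero such that
$$\xi(\mu-\alpha_i)=\varsigma_i\,q^{(\alpha_{\tau i},\mu)}\,\xi(\mu).$$
Indeed, for $\mu=\mu_0-\sum k_i\alpha_i$ take a constant multiple of $q^{-(\mu,\tau\mu)/2}\prod c_i^{k_i}$, where $c_i=\varsigma_iq^{(\alpha_i,\alpha_{\tau i})/2}$. This is well defined modulo $\delta$, because $c_ic_{\tau i}=1$ and $\tau\delta=\delta$.

Regarded as a diagonal operator, $\xi$ satisfies
$$\xi F_i\xi^{-1}=\varsigma_iF_iK_{\tau i},\qquad
\xi\bar B_i\xi^{-1}=\varsigma_iF_iK_{\tau i}+E_{\tau i}+\kappa_iK_i=\psi(B_i).$$
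So the action of $\xi\Upsilon^{-1}$ on $M(x)$ is a K-matrix $\mathsf K^{\rm un}_M(x)$. It is a power series in $x$ and is compatible with subquotients of $M$.

The next proof degenerates to $x=0$, as in [AV2]. We need the statement in all characteristics.

**Lemma 1.** *Let $k$ be a field and let $q\in k^\times$ not be a root of unity. Let $M$ be a module over $k$ with $\operatorname{End}_UM=k$. Then every K-matrix of $M$ over $k((x))$ is invertible, and any two are proportional.*

*Proof.* Let $T_0$ be the lowest nonzero coefficient of a K-matrix $T$. The lowest terms of $TB_i=\psi(B_i)T$ show that $S=\xi^{-1}T_0$ commutes with all $F_i$.

A weight component of $S$, of weight $\mu$, is therefore killed by every $F_i$ in the finite-dimensional $U$-module $\operatorname{End}_kM$. By $\mathfrak{sl}_2$-theory, $\langle h_i,\mu\rangle\le0$ for all $i$. Since $\mu$ has level zero, $\mu=0$, and then every $E_i$ kills this component too. Hence $S\in\operatorname{End}_UM$.

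So $T_0$ is a nonzero multiple of $\xi$, and $T$ is invertible with nonzero diagonal entries. A linear combination of two K-matrices in which one diagonal entry vanishes must therefore be zero. ∎

The intertwining equations are linear over $k(x)$. So every simple $M$ over $\mathbb F$ has a K-matrix $P_M(x)$ with coprime polynomial entries. In particular $P_M(x_0)\neq0$ for all $x_0$.

**Lemma 2.** *Let $V$ be crystalline and let $P(x)$ be a K-matrix of $V$ over $\Lambda[x]$. Then*
$$P(x^{-1})^{T}\,G\,P(x)=d(x)\,G\tag{2}$$
*for a scalar $d(x)\in\Lambda[x^{\pm1}]$.*

*Proof.* The conditions on the parameters give
$$\wp(B_i)=\varsigma_iq_i^{a_{i,\tau i}-1}B_{\tau i}K_{\tau i}K_i^{-1}.$$
Thus $\wp(U^\imath)=U^\imath$. Also $\wp\psi=\psi\wp$.

Extend the polarization sesquilinearly with respect to $x\mapsto x^{-1}$. On both $V(x)$ and $V(x)^\psi$, the adjoint of $X\in U$ is then $\wp(X)$. Hence $P^\dagger=G^{-1}P(x^{-1})^TG$ is $U^\imath$-linear. By Lemma 1, $PP^\dagger P$ is proportional to $P$, so $P^\dagger P$ is a scalar. ∎

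## 4. Singularities of the K-matrix

Call $M$ *tame* if $\mathsf K_M^{\rm un}(x)$ is proportional to a Laurent polynomial matrix that is invertible at every $x_0\in\mathbb F^\times\setminus\Gamma$. Subquotients and $\Gamma$-shifts of tame modules are tame. If $M$ is tame, any Laurent polynomial multiple of $\mathsf K^{\rm un}_M$ that is nonzero at such an $x_0$ is invertible there.

**Theorem 3.** *In every affine type and for every $\tau$, all simple modules in $\mathcal C$ are tame.*

### 4.1. Reduction to one module

**Lemma 4.** *Let $M,N\in\mathcal C$ be simple. Then $M\otimes N$ is tame if and only if both $M$ and $N$ are.*

*Proof.* Let $\mathsf R(z):M^\psi\otimes N(z)\to N(z)\otimes M^\psi$ be the R-matrix with coprime polynomial entries. By (F1) it is invertible for $z\in\mathbb F^\times\setminus\Gamma$. Since $U^\imath$ is a right coideal,
$$Q(x,z)=\mathrm{flip}\circ(P_N(xz)\otimes1)\,\mathsf R(x^2z)\,(P_M(x)\otimes1)$$
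is a K-matrix of $M\otimes N(z)$.

For $z\notin\Gamma$ it is proportional to $\mathsf K^{\rm un}_{M\otimes N(z)}$, by Lemma 1. Proportionality is the vanishing of $2\times2$ minors that lie in $\mathbb F[z^{\pm1}]((x))$, so it also holds at $z=1$. This proves "if".

For "only if", fix $x_0\in\mathbb F^\times\setminus\Gamma$. It suffices to show $Q(x_0,1)\ne0$. Tameness then makes it invertible, and hence makes $P_M(x_0)$ and $P_N(x_0)$ invertible.

Suppose $Q(x_0,1)=0$, and put $X=M(x_0)^\psi$ and $Y=N(x_0)$. Choose $0\ne v\in\operatorname{im}P_M(x_0)$ and a functional $0\ne f\in Y^*$ that factors through $P_N(x_0)$. Then
$$(f\otimes1)\,\mathsf R(x_0^2)(v\otimes w)=0\qquad\text{for all }w\in Y.$$
So $f\otimes v$ lies in the kernel of the nonzero homomorphism $Y^*\otimes X\to X\otimes Y^*$ obtained from $\mathsf R(x_0^2)$ by duality. But $Y^*\otimes X$ is simple by (F1), a contradiction. ∎

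**Lemma 5.** *For every affine type, every $\tau$ and all parameters as in §1.1, some fundamental module is tame.*

*Proof of Theorem 3, given Lemma 5.* Suppose $W^{i,1}$ is tame. By Lemma 4 and passage to composition factors, all $W^{i,k}$ are tame. Let $j\neq0$ be a neighbour of $i$. The second composition factor in (F2), together with Lemma 4, shows that some $W^{j,l}$ with $l\ge1$ is tame. The first composition factor, for the node $j$, then shows successively that $W^{j,l-1},\dots,W^{j,1}$ are tame.

Since $I\setminus\{0\}$ is connected, all fundamental modules are tame. Lemma 4 and induction on the number of tensor factors finish the proof. ∎

### 4.2. Proof of Lemma 5

We use the global basis of a fundamental module $W$. Its extremal vectors satisfy $F_i^{(k)}v_\mu=v_{s_i\mu}$ when $k=\langle h_i,\mu\rangle\ge0$.

Restrict $W$ to the subalgebra attached to an orbit $\{i,\tau i\}$. Call a summand *inert* if both $B_j$ and $\psi(B_j)$ act on it as $F_j+E_{\tau j}+\kappa_j$, for $j=i,\tau i$. The following summands are inert:

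- trivial summands;
- two-dimensional strings, if $\tau i=i$ and $\kappa_i=0$;
- $i$-strings on which the node $\tau i$ acts trivially, if $a_{i,\tau i}=0$.

**Two immediate cases.** In type $A^{(1)}_{n-1}$ with $n\ge3$ and $\tau$ the identity or the half-turn, every summand of the vector representation is inert. So the identity matrix is a K-matrix.

In type $A_1^{(1)}$ with $\tau\neq1$, the element $K_1K_0^{-1}$ separates the basis vectors $v_1,v_2$, and
$$B_1v_1=(x^{-1}+\varsigma_1q^{-1}x)v_2,\qquad B_0v_2=(x^{-1}+\varsigma_0q^{-1}x)v_1 .$$
So $W(x_0)$ is $U^\imath$-simple for $x_0\notin\Gamma$, and $P_W(x_0)$ is invertible.

**The common structure of the other cases.** We will choose $W$ with a linear involution $J$ that sends weight $\mu$ to $-\tau\mu$ and satisfies $JE_i=F_{\tau i}J$. Grade $W$ by a *position* $\ell\in\mathbb R/h\mathbb Z$, so that every $F_i$ adds $1$ to $\ell$ and $J$ negates $\ell$. Call the positions $0$ and $h/2$ *mirrors*.

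A *block* is a summand of one of the following forms, with $v'=Jv$. Each block is centred on a mirror and has a parameter $p$.

| | condition | graph | $p$ |
|---|---|---|---|
| (a) | $\tau i=i$, $\kappa_i\ne0$ | $v\xrightarrow{i}v'$ | $q_i^{s_i}$ |
| (b) | $\tau i=i$, $\kappa_i=0$ | $v\xrightarrow{i}z\xrightarrow{i}v'$ | $q_i$ |
| (c) | $a_{i,\tau i}=0$ | a square of $i$- and $\tau i$-arrows from $v$ to $v'$ | $q_i$ |
| (d) | $a_{i,\tau i}=-1$ | $v\xrightarrow{i}z\xrightarrow{\tau i}v'$ | $\varsigma_i$ |

We require the following property.

> $(*)$ For each orbit, $W$ is a sum of inert summands and blocks. Each mirror is either *free*, meaning that no block is centred on it, or *blocked*, meaning that all arrows touching or crossing it belong to blocks centred on it, all with the same $p$.

For a free mirror put $p=1$.

**Choice of $W$.**

1. *Type A with $\tau$ a reflection, or $A_1^{(1)}$ with $\tau=1$.* Take the vector representation. Its graph is a cycle, which $J$ reflects. A mirror either crosses one arrow, and is then free or of type (a), or passes through one vertex, and is then of type (d).

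2. *Other nonexceptional types, with $\tau$ preserving each end of the diagram,* except for the three diagrams in item 4. Take the vector representation. Its graph consists of two chains $1\to2\to\cdots$ and $\cdots\to\bar2\to\bar1$, joined at both ends. The involution $J$ exchanges the chains, and the two junctions are the mirrors.
   - A long end node gives a free mirror or type (a).
   - A short end node gives type (b).
   - A fork gives type (c) if $\tau$ exchanges its tips, and a free mirror otherwise.

   Interior nodes have $\kappa_i=0$, so their summands are inert.

3. *Types $C_n^{(1)}$, $D_n^{(1)}$, $D_{n+1}^{(2)}$ with $\tau$ exchanging the ends.* Label the nodes so that $\tau i=n-i$, and take the vector representation. Now $J$ reverses each chain, and in type $D^{(2)}_{n+1}$ it exchanges the two vectors of weight zero. The mirrors are the midpoints of the chains and behave as in item 1. If $a_{i,\tau i}=0$, no $i$-arrow meets a $\tau i$-arrow.

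4. *Three small diagrams.* A double transposition of $D_4^{(1)}$ falls under item 3. For $B_3^{(1)}$ with $\tau=(0\,1)$, take the spin module; the mirrors cross its two $2$-arrows. For $D_3^{(2)}$ with $\tau=1$, take the spin module; one mirror crosses its only $1$-arrow and the other is free. In both spin modules, the summands for all other orbits are inert.

5. *Exceptional types with $\tau=1$.* Here all $\kappa_i=0$. Take the fundamental module whose nonzero weights are the short roots. Let $Jv_\mu=v_{-\mu}$, and let $J=1$ on the zero weight space. The only $i$-string of dimension greater than two joins $\alpha_i$ to $-\alpha_i$, for $\alpha_i$ short, and it is a block (b). Every short root has a representative strictly between $0$ and $\delta$, so position $0$ is exactly the zero weight space. Thus the mirror $0$ is blocked and the other is free.

6. *Types $E_6^{(1)}$, $E_7^{(1)}$ with $\tau\ne1$.* Again all $\kappa_i=0$. The nodes moved by $\tau$ lie in a chain $A_{N-1}$, with $N=6$ or $8$, which $\tau$ reverses. Take a minuscule module, with $Jv_\mu=v_{-\tau\mu}$. Its restriction to the chain is $\wedge^2\oplus\wedge^5\oplus\wedge^5$ or $\wedge^2\oplus\wedge^6$, respectively.

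   The non-inert summands are the squares (c) in $\wedge^2$ and, for $E_7^{(1)}$, in $\wedge^6$. Their middle vertices have weights $\pm(e_k+e_{N+1-k})$, and all arrows at those vertices lie in these squares. The weight $e_k+e_l$ has position $k+l-N-1$. For $E_6^{(1)}$ we have $h=12$, and the other weights have positions $3,\dots,9$. For $E_7^{(1)}$ we have $h=18$, and $-e_k-e_l$ has position $18-k-l$. So the mirror $0$ is blocked in both cases. The other mirror is free for $E_6^{(1)}$ and blocked for $E_7^{(1)}$.

This exhausts the involutions of affine Dynkin diagrams.

**Construction of a K-matrix from $(*)$.** Let $p_0$ and $p$ be the parameters of the mirrors $0$ and $h/2$. Multiply each basis vector of position $\ell\in(-h/2,h/2]$ by $x^{-\ell}$. This removes $x$ from the action on $W(x)$, except for factors $y^{\pm1}$ at the mirror $h/2$, where $y=x^h$. Put $\pi=p-p^{-1}$, $\pi_0=p_0-p_0^{-1}$, and
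$$A=\begin{pmatrix}y^{-1}-y&\pi+y\pi_0\\ \pi+y^{-1}\pi_0&y^{-1}-y\end{pmatrix},\qquad
D(p,y)=\begin{pmatrix}p^{-1}&y\\y^{-1}&p\end{pmatrix}.$$
The matrix $A$ is a form of the six-vertex K-matrix of de Vega–González-Ruiz and Ghoshal–Zamolodchikov. Direct multiplication gives
$$A\,D(p,y)=D(p^{-1},y)\,A,\qquad A\,D(p_0^{-1},1)=D(p_0,1)\,A,\tag{3}$$
$$\det A=\Big(y+\frac1y-pp_0-\frac1{pp_0}\Big)\Big(y+\frac1y+\frac p{p_0}+\frac{p_0}p\Big).$$

Define $P$ to act by $A$ on each rescaled pair $(v,Jv)$, where $v$ has position in $(0,h/2)$. We define $P$ on the mirrors below. Split each of $B_i-\kappa_i$ and $\psi(B_i)-\kappa_i$ into a part away from the mirrors and a part at each mirror. We check that $P$ intertwines corresponding parts.

*Away from the mirrors,* both operators equal $F_i+E_{\tau i}$. This commutes with $J$ and preserves the two halves of $W$, so it commutes with $P$.

*At a free mirror,* (3) says that $A$ is a linear combination of $1$ and $J$, where $J$ is taken in a rescaled basis that removes $x$ near this mirror. Define $P$ on the mirror by the same combination. Then $P$ commutes with this part of $F_i+E_{\tau i}$, and its eigenvalues on the mirror are eigenvalues of $A$.

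*At a blocked mirror $h/2$ of type (a),* the operators $B_i$ and $\psi(B_i)$ act on the block by $D(p,y)$ and $D(p^{-1},y)$, plus a common scalar. So (3) applies.

*At a blocked mirror $h/2$ of type (b), (c) or (d),* the generators map $\langle v,v'\rangle$ to a middle vector by a row $\lambda$, and map a middle vector back by a column $\rho$. Write $\lambda',\rho'$ for the $\psi$-twisted action. Apart from a common factor $[2]_i$ of $\rho$ and $\rho'$ in case (b),
$$\lambda=(1,\ py),\quad \rho=(p^{-1},\ y^{-1})^T,\qquad \lambda'=(p,\ y),\quad\rho'=(1,\ p^{-1}y^{-1})^T .$$
We have $\rho\lambda=D(p,y)$ and $\rho'\lambda'=D(p^{-1},y)$. So (3) gives $A\rho=c\rho'$ and $c\lambda=\lambda'A$, where
$$c=-(py)^{-1}(y-pp_0)(y+p/p_0).$$
Let $P$ act on this mirror by the scalar $c$.

*A blocked mirror $0$* is treated in the same way, using the second identity in (3). The scalar is $c$ with $p$ and $p_0$ exchanged.

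Finally, $P$ commutes with the $K_iK_{\tau i}^{-1}$, because $v$ and $Jv$ have the same eigenvalues for them. So $P$ is a Laurent polynomial K-matrix, and every nonzero root of its determinant lies in $\Gamma$. By Lemma 1, $W$ is tame. ∎

**Remark 6.** In type $A_1^{(1)}$ with $\tau=1$ and $\{\kappa_0,\kappa_1\}=\{1,-1\}$, we have $\pi_0=-\pi\neq0$. The limit of $A/(\pi(1-y))$ is $\begin{pmatrix}0&1\\-y^{-1}&0\end{pmatrix}$. So nonconstant signs do occur.

## 5. Proof of Theorem A

Write $\operatorname{lc}$ for the coefficient of the highest power of $q$. The ring $\Lambda$ is a principal ideal domain: a nonzero ideal is generated by any nonzero element of it with $|\operatorname{lc}|$ minimal. The units of $\Lambda$ are the elements with $\operatorname{lc}=\pm1$.

Choose a K-matrix $P(x)$ of $V$ whose entries are coprime in the factorial ring $\Lambda[x]$. Then $P(x_0)\ne0$ for all $x_0\in\mathbb F$, and $P$ is nonzero modulo every prime of $\Lambda$. By Theorem 3,
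$$\det P=c\,x^e\prod_j(x-\zeta_jq^{a_j}),\qquad c\in\Lambda,$$
with roots of unity $\zeta_j$ and rational numbers $a_j$. The coefficients of the product lie in $\mathbb Q((q^{-1}))$ and are finite sums of algebraic integers times powers of $q$. So the product lies in $\mathbb Z[q^{\pm1}][x]$.

**Step 1: $c$ is a unit.** Let $k$ be the residue field of a nonzero prime of $\Lambda$. Each $1-q^{-m}$ with $m\geq1$ is a unit of $\Lambda$, so $q$ is not a root of unity in $k$. The reduction $V_k$ is generated by a one-dimensional weight space, so $\operatorname{End}_UV_k=k$. By Lemma 1, the reduction of $P$ has nonzero determinant. Hence no prime divides $c$.

**Step 2: every $a_j$ is nonzero.** Otherwise $\det P(\zeta)=0$ for some root of unity $\zeta$. Then (2) gives $d(\zeta)=0$, so
$$\overline{P(\zeta)}^{\,T}GP(\zeta)=0,$$
where the bar conjugates the complex coefficients. The nonzero complex matrix $C=\operatorname{lc}P(\zeta)$ would then satisfy $\bar C^TC=0$, which is impossible.

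**Step 3: the limit.** By Step 2, $\operatorname{lc}(x-\zeta_jq^{a_j})$ is either $x$ or $-\zeta_j$. With Step 1, this shows that $\operatorname{lc}\det P$ is a power of $x$ times a rational root of unity. So it equals $\pm x^{e'}$.

Taking determinants in (2) gives $(\operatorname{lc}d)^{\dim V}=1$. Put $C(x)=\operatorname{lc}P$, a nonzero matrix over $\mathbb Z[x]$. The constant term of the $b$-th diagonal entry of $C(x^{-1})^TC(x)$ is the sum of the squares of all coefficients in column $b$. So this product is nonzero, and by (2) it equals the scalar $\operatorname{lc}d=\pm1$. Positivity forces
$$C(x^{-1})^TC(x)=1 .$$
Each column of $C$ therefore has a single nonzero entry, of the form $\pm x^m$, and $C$ is invertible.

The matrix $P$ differs from a K-matrix over $\mathbb Q(q)[x]$ by a scalar in $\mathbb Q((q^{-1}))$. Replacing that scalar by its leading term, and dividing by a power of $q$, gives a rational normalization with limit $C$. This proves part 1.

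**Step 4: the reflection equation.** Form the two sides of (1) from the normalized quantum R- and K-matrices. Both are $U^\imath$-linear, and their common target is isomorphic to $(V(x)\otimes V'(y))^\psi$. By (F1), Lemma 1 applies to $V\otimes V'(y/x)$ over $\mathbb Q(q,y/x)$. So the two sides are proportional.

Both sides have signed monomial limits, which therefore differ by a factor $\eta x^ay^b$ with $\eta=\pm1$. By our normalization of the R-matrices, the determinants of the two limits agree up to sign. Hence $a=b=0$. Forgetting signs gives (1). ∎

## 6. Proof of Theorem B

We now use the homogeneous gradation and suppress powers of $x$ in crystals. Let $V=W^{r,s}$ in type $A_{n-1}^{(1)}$. Then $V(x)^\psi\cong W^{n-r,s}(x^{-1})$ for A.1 and A.4, and $V(x)^\psi\cong W^{r,s}(x^{-1})$ for A.3. By Lemma 1, our K-matrix is that of [KOW].

The crystal $\mathcal B$ consists of the semistandard $r\times s$ tableaux with entries in $1,\dots,n$. Let $w_j(b)\le s$ be the number of entries $j$, and let $u$ be the highest weight tableau. The combinatorial R-matrix preserves the plactic product and commutes with promotion [Sh].

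Twisting by the diagram automorphism $i\mapsto-i$ replaces $r$ by $n-r$, and $w_j$ by $s-w_{n+1-j}$. We call this *reversal*.

We use Watanabe's operators $\tilde B_i$, which preserve crystal lattices and commute with $U^\imath$-linear maps [W, §4 and Cor. 5.2.2]; see [KOW, §§3.2, 4.3]. For $\kappa_i=0$ they act at $q=\infty$ with nonnegative coefficients, as follows.

- If $\tau i=i$, then $\tilde B_ib=\tilde F_ib$ when $\varphi_i(b)$ is odd, and $\tilde B_ib=\tilde E_ib$ otherwise.
- If $a_{i,\tau i}=0$, then $\tilde B_ib=\tilde F_ib$ when $\varphi_i(b)>\varphi_{\tau i}(b)$, and $\tilde B_ib=\tilde E_{\tau i}b$ otherwise.
- If $a_{i,\tau i}=-1$ and $\varsigma_i=q^t$, then $\tilde B_ib$ contains a positive multiple of $\tilde F_ib$ when $\varphi_i(b)>\varphi_{\tau i}(b)+t$, and of $\tilde E_{\tau i}b$ otherwise.

Join $b$ to $b'$ if $b'$ occurs in some $\tilde B_ib$, and call the connected components *classes*. The signed monomial matrix $\overline{\mathsf K}$ intertwines these nonnegative matrices. Hence **$\epsilon$ is constant on each class**.

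### 6.1. Type A.1

Here $\tau=1$ and all $\kappa_i=0$. We use the crystal version of Sklyanin's double-row operator.

Take $V'=W^{1,1}$. Its K-matrix is the identity, which we write as $c\mapsto c^\vee$, where $c^\vee$ has weight $-e_c$. Suppose that
$$\mathcal R(b\otimes a)=c\otimes b',\qquad \mathcal R(c^\vee\otimes b')=b''\otimes d^\vee .$$
Step 4 of §5 and conservation of weight give
$$\epsilon(b)=\eta\,\epsilon(b''),\qquad w(b'')=w(b)+e_a+e_d-2e_c,\tag{4}$$
with a sign $\eta$ independent of $b$ and $a$.

We have $\mathcal R(u\otimes1)=1\otimes u$. Applying $\tilde E_0$ to $\mathcal R(n^\vee\otimes u)=u\otimes n^\vee$ gives $\mathcal R(1^\vee\otimes u)=\tilde E_0u\otimes n^\vee$. Since $\tilde E_0u=\tilde B_0u$ lies in the class of $u$, we get $\eta=1$.

We claim that if $w_a(b)<s$, then $c\notin\{a,a+1,\dots,a+r-1\}$ modulo $n$. By promotion we may assume $a=1$. Row insertion of $1$ into $b$ then bumps an entry, so the new box lies in row $r+1$. The product $c\cdot b'$ has $r+1$ rows only if $c$ exceeds every entry in the first column of $b'$. So $c>r$, as claimed.

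Now suppose that $a\le r$, that $w_a(b)<s$, and that $w_{a+1}(b)=\dots=w_r(b)=s$. By the claim and (4), passing from $b$ to $b''$ increases $w_a$, preserves these equalities, and preserves $\epsilon$. Doing this repeatedly for $a=r,r-1,\dots,1$ leads from any $b$ to $u$. So $\epsilon$ is constant.

### 6.2. Type A.4

Here $n=2m$ and $\tau i=i+m$. By reversal we may assume $r\le m$. For $0\le d\le s$, let $b_d$ be obtained from $u$ by replacing the last $d$ entries of its last row by $n$.

**Every class contains some $b_d$.** In a given class, consider the elements with the largest number of entries $\le m$. They satisfy $\varepsilon_m=0$, since $\tilde B_0$ acts by $\tilde F_0$ or $\tilde E_m$ and would increase that number.

Starting from such an element, apply the operators $\tilde B_{m+i}$, $1\le i<m$, as long as possible. They act by $\tilde F_{m+i}$ or $\tilde E_i$, so the process terminates and preserves that number. The result $b$ has $\varepsilon_i(b)=0$ for $1\le i<m$. So every entry $\le m$ in row $k$ equals $k$. In particular, $m$ can occur only in the last row.

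Suppose that the smallest entry greater than $m$ is $m+j$, with $j<m$. If $j>1$, apply $\tilde B_{j-1}$ repeatedly until it acts as $\tilde E_{m+j-1}$. Before that it acts as $\tilde F_{j-1}$, which does not affect the entries $m$. Continuing in this way, we obtain a tableau that contains $m+1$ and has $m$ only in its last row. It has $\varepsilon_m>0$, a contradiction. Hence all entries of $b$ greater than $m$ equal $n$, and $b=b_d$ for some $d$.

**The signs of the $b_d$ agree.** The eigenvalues of the $K_iK_{\tau i}^{-1}$ determine the numbers $\omega_j=w_j-w_{j+m}$ for $1\le j\le m$. No other tableau has the same $\omega$ as $b_d$. Indeed, $\omega_j=s$ for $j<r$ determines the first $r-1$ rows, and the remaining $\omega_j$ then determine the last row.

So the K-matrix acts by a scalar $c_d$ on $v_d=F_{n-1}^{(d)}\cdots F_r^{(d)}u$, which is a lift of $b_d$. For $X=B_{n-1}^d\cdots B_r^d$ we have
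$$Xu=\lambda v_d,\qquad \psi(X)u=\lambda'v_d,\qquad c_d\lambda=c_0\lambda'$$
for some scalars $\lambda,\lambda'$.

Realize $V$ by fusion, inside a tensor product of shifts of $W^{r,1}$ by powers of $q$. There $u$ is a basis vector, and all $E_i,F_i,K_i^{\pm1}$ have matrix entries in $\mathbb N[q^{\pm1},x^{\pm1}]$. Both $Xu$ and $\psi(X)u$ contain a positive multiple of $v_d$ as a summand. So $\lambda$ and $\lambda'$ are quotients of nonzero elements of this semiring. The limit of $c_d/c_0$ is therefore positive at $x=1$, and $\epsilon(b_d)=\epsilon(u)$. So $\epsilon$ is constant.

**A formula.** In this case $\mathcal K$ is the $\tau$-twisted version of the folding map of [KO]. Up to powers of $x$,
$$\mathcal R_{\mathcal B^\psi,\mathcal B}(b\otimes b)=\mathcal K(b)\otimes\mathcal K(b).$$
To see this, note that this R-matrix commutes with the flip, by uniqueness. So it sends $b\otimes b$ to some $c\otimes c$. On such diagonal elements, in both the source and the target, $\tilde F_i\tilde E_{\tau i}$ acts by $\tilde B_i$ on the common entry. Hence $b\mapsto c$ commutes with the $\tilde B_i$. It preserves $\omega$, so it fixes each $b_d$. The same is true of $\mathcal K$, and every class contains some $b_d$.

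### 6.3. Type A.3

Here $\tau i=-i$ and $\kappa_0=0$. Fix $s$ and $m\ge1$. For $t\in\{0,1\}$, consider the following statements.

- $\mathrm O(r,t)$: $\epsilon$ is constant for $W^{r,s}$ when $n=2m+1$, $\varsigma_m=q^t$ and $\varsigma_{m+1}=q^{1-t}$.
- $\mathrm E(r,t)$: $\epsilon$ is constant for $W^{r,s}$ when $n=2m$ and $\kappa_m=[t]$.

For $r=0$ or $r=n$, the module is understood to be trivial. The parameters of [KOW] are those with $t=0$. Reversal gives
$$\mathrm O(r,t)\iff\mathrm O(2m+1-r,1-t),\qquad \mathrm E(r,t)\iff\mathrm E(2m-r,t).\tag{5}$$

**Lemma 7.** *Let $n=2m+1$ and $1\le r\le2m$. Every class contains an element with $w_{m+1}=0$.*

*Proof.* By reversal, it suffices to find an element with $w_{m+1}=s$. In the class, maximize the number of entries greater than $m$. Subject to this, choose $b$ minimizing the sum of the distances of its entries from $m+1$.

For $1\le i\le m$, both $\tilde F_i$ and $\tilde E_{n-i}$ decrease that sum without decreasing that number. The formulas for $\tilde B_i$ therefore force $\varepsilon_j(b)=0$ for $m<j<n$.

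Let $\mu$ be the shape formed by the entries $\le m$. The Littlewood–Richardson rule for a rectangle gives $w_{m+k}(b)=s-\mu_{r+1-k}$ for $1\le k\le r$, and shows that no entry exceeds $m+r$. If $\mu_r=0$, we are done.

Otherwise the smallest entry $j$ satisfies $j\le m-r+1$, so all entries are at most $n-j$. Then $\tilde B_{n-j+1},\dots,\tilde B_{n-1}$ act successively as $\tilde E_{j-1},\dots,\tilde E_1$. The resulting tableau contains $1$ but not $n$. So $\tilde B_0$ acts on it as $\tilde E_0$ and increases the number of entries greater than $m$. This is a contradiction. ∎

**Lemma 8.** *For $1\le r\le 2m$, the statements $\mathrm O(r,t)$ and $\mathrm E(r,t)$ are equivalent.*

*Proof.* Let $n=2m+1$, and let $V^0\subset V$ be the sum of the weight spaces with $w_{m+1}=0$. The eigenvalues of the $K_iK_{\tau i}^{-1}$ determine all the sums $w_j+w_{n+1-j}$. So the K-matrix preserves $V^0$ and commutes with $w_m+w_{m+2}$.

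Merge the nodes $m$ and $m+1$ by putting
$$E'=E_mE_{m+1},\qquad F'=F_{m+1}F_m,\qquad K'=K_mK_{m+1}.$$
We claim that, together with the other generators, these make $V^0$ the module $W^{r,s}$ of type $A_{2m-1}^{(1)}$.

The module $W^{r,1}$ has a basis indexed by $r$-element subsets. In the fusion tensor product, the tensors avoiding the letter $m+1$ span the corresponding tensor product for $A^{(1)}_{2m-1}$, by the coproduct formula. The space $V^0$ is a submodule of it and contains its dominant extremal vector. It is already simple for the nodes other than $m,m+1$, by the branching rule from $\mathfrak{gl}_n$ to $\mathfrak{gl}_{n-1}$. This proves the claim. By uniqueness of crystal bases of simple modules of finite type, the crystal basis of $V^0$ is $\{b\in\mathcal B:w_{m+1}(b)=0\}$.

On a vector of $V^0$ with $w_m=a$ and $w_{m+2}=c$, we compute
$$\begin{aligned}B_{m+1}B_m&=F'+q^{-1}E'K'^{-1}+q^{t-a}[c]+q^{c-t}[a]\\&=\big(F'+q^{-1}E'K'^{-1}+[t]K'^{-1}\big)+[a+c-t].\end{aligned}$$
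The expression in parentheses is the generator at the merged node, with $\kappa=[t]$. The same computation applies in $V^\psi$, and $\psi(E')=F'$.

So the K-matrix of $\mathrm O(r,t)$ restricts on $V^0$ to that of $\mathrm E(r,t)$. By Lemma 7, $\epsilon$ is constant if and only if its restriction is. ∎

For $1\le r\le2m$, Lemma 8 and (5) give
$$\mathrm E(r,t)\iff\mathrm O(r,t)\iff\mathrm O(2m+1-r,1-t)\iff\mathrm E(2m+1-r,1-t)\iff\mathrm E(r-1,1-t).$$
The statement $\mathrm E(0,t)$ is trivial, so all these statements hold by induction on $r$. This completes the proof of Theorem B. ∎

## References

- [AK] T. Akasaka, M. Kashiwara, *Finite-dimensional representations of quantum affine algebras*, Publ. RIMS 33 (1997).
- [AV1] A. Appel, B. Vlaar, *Universal K-matrices for quantum Kac–Moody algebras*, Represent. Theory 26 (2022).
- [AV2] A. Appel, B. Vlaar, *Trigonometric K-matrices for finite-dimensional representations of quantum affine algebras*, arXiv:2203.16503.
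- [BK] M. Balagović, S. Kolb, *Universal K-matrix for quantum symmetric pairs*, J. reine angew. Math. 747 (2019).
- [BW] H. Bao, W. Wang, *A new approach to Kazhdan–Lusztig theory of type B via quantum symmetric pairs*, Astérisque 402 (2018).
- [H1] D. Hernandez, *The Kirillov–Reshetikhin conjecture and solutions of T-systems*, J. reine angew. Math. 596 (2006).
- [H2] D. Hernandez, *Kirillov–Reshetikhin conjecture: the general case*, IMRN (2010).
- [Ka] M. Kashiwara, *On level-zero representations of quantized affine algebras*, Duke Math. J. 112 (2002).
- [KKOP1] M. Kashiwara, M. Kim, S.-j. Oh, E. Park, *Simply-laced root systems arising from quantum affine algebras*, arXiv:2003.03265.
- [KKOP2] M. Kashiwara, M. Kim, S.-j. Oh, E. Park, *Monoidal categorification and quantum affine algebras II*, Invent. Math. 236 (2024).
- [KMN] S.-J. Kang, M. Kashiwara, K. Misra, T. Miwa, T. Nakashima, A. Nakayashiki, *Perfect crystals of quantum affine Lie algebras*, Duke Math. J. 68 (1992).
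- [KO] A. Kuniba, M. Okado, *Set-theoretical solutions to the reflection equation associated to the quantum affine algebra of type $A^{(1)}_{n-1}$*, arXiv:1907.10234.
- [KOW] H. Kusano, M. Okado, H. Watanabe, *Kirillov–Reshetikhin modules and quantum K-matrices*, arXiv:2209.10325.
- [KOY] A. Kuniba, M. Okado, A. Yoneyama, *Matrix product solution to the reflection equation associated with a coideal subalgebra of $U_q(A^{(1)}_{n-1})$*, Lett. Math. Phys. 109 (2019).
- [KuO] H. Kusano, M. Okado, *Solution to the reflection equation related to the $\imath$quantum group of type AII*.
- [N] H. Nakajima, *t-analogs of q-characters of Kirillov–Reshetikhin modules of quantum affine algebras*, Represent. Theory 7 (2003).
- [O] M. Okado, *Simplicity and similarity of Kirillov–Reshetikhin crystals*, Contemp. Math. 602 (2013).
- [OS] M. Okado, A. Schilling, *Existence of Kirillov–Reshetikhin crystals for nonexceptional types*, Represent. Theory 12 (2008); with erratum, arXiv:0706.2224.
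- [Sh] M. Shimozono, *Affine type A crystal structure on tensor products of rectangles, Demazure characters, and nilpotent varieties*, J. Algebraic Combin. 15 (2002).
- [W] H. Watanabe, *Crystal bases of modified $\imath$quantum groups of certain quasi-split types*, arXiv:2110.07177.
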